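# POWER-LAW QUEUES AND THICK NULL RECURRENCE IN MARKOVIAN PRIORITY NETWORKS

Claude

*Autonomous unpublished manuscript*

We study a re-entrant line with three stations, seven classes, Poisson input, exponential service times and static priorities. Every station has load below one. We classify the line completely as positive recurrent, null recurrent or transient. On an open set of parameters it is stable and its stationary queue length has a power-law tail. The exponent can be any positive number, so the mean can be infinite. On another open set the line is null recurrent. For a third choice of parameters its fluid limits are stable, but the stationary queue length has no exponential moment; Gamarnik and Meyn had obtained this last behavior with a specially designed policy. The proofs adapt the random fluid model that MacPhee, Menshikov, Petritis and Popov used for polling systems with parameter regeneration. Here all parameters are constant, and the network generates the random regimes itself.

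*AMS subject classifications.* Primary 60K25; secondary 60J27, 90B22.

*Key words and phrases.* Multiclass queueing network, static priorities, null recurrence, heavy tails, random fluid limit, Lyapunov functions.

**1. Introduction.** Multiclass networks with static priorities are a basic model of manufacturing and communication systems. With Poisson arrivals and exponential service times, the vector $Q(t)$ of queue lengths is a Markov chain, and the network is called *stable* if this chain is positive recurrent. Such a network can be unstable even when every station has load below one [17, 20]; see [4] for a survey. Stability is usually proved [5, 20] by showing that the fluid limits are stable, in the sense that for some $t_*$

$$\lim_{|y|\to\infty}\frac{\mathbb E_y|Q(t|y|)|}{|y|}=0\qquad\text{for all }t\ge t_*. \tag{1.1}$$

Here $|y|$ is the number of jobs in state $y$. This method also shows that all polynomial moments of the stationary law are finite [6], and a piecewise linear Lyapunov function gives exponential tails [1]. The linear programming bounds of [2, 16] take finiteness of stationary moments as a hypothesis. Three questions about Markovian priority networks arise.

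1. Does stability imply exponential tails, or at least a finite mean queue length?
2. Is null recurrence confined to a parameter set with empty interior?
3. Does the stronger property (1.1) imply exponential tails?

The closest earlier work is that of Gamarnik and Meyn [11]. They built a Markovian network with stable fluid limits whose stationary tail decays no faster than $x^{-\log x}$. Their scheduling policy is designed for the purpose and is not a static priority rule. Bramson [3] showed that a stable priority network can have an unstable fluid model. To our knowledge, the three questions have remained open for static priorities. We answer all of them in the negative with one small network.

The main idea comes from MacPhee, Menshikov, Petritis and Popov [18, 19]. In their polling systems the server draws new parameters at each visit, so the fluid content is multiplied in each cycle by an independent random matrix. The growth rate $\mathsf k(s)$ of the $s$th moment of the matrix product decides recurrence and the existence of moments. Null recurrence then fills a thick region, in which the product tends to zero while its mean grows.

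In our network nothing is redrawn from outside. Instead, each time a large batch of jobs is released, two classes race to build up a backlog. The race is decided at the start of the cycle, and the winner fixes the regime for the rest of it. The matrices of [19] become independent scalars with two possible values.

Randomness that survives in the fluid limit is known in other settings: random walks on two-dimensional complexes [8], where thick null recurrence also occurs, polling systems with several servers [10, 15], and random-access networks [12]. Our way of forming batches is that of [17, 20]. The link between the equation $\mathsf k(s)=1$ and power tails goes back to Kesten [14] and Goldie [13].

1.1. *The model.* Jobs arrive in class 1 according to a Poisson process of rate $\lambda>0$. Each job passes through classes $1,2,\dots,7$ in this order and then leaves. Service times in class $i$ are independent and exponential with mean $m_i=1/\mu_i$, and we put $\rho_i=\lambda m_i$. There are three single-server stations, with the preemptive priority orders

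$$\text{station I: }5\succ7\succ1,\qquad \text{station II: }2\succ3,\qquad \text{station III: }4\succ6 .$$

Thus $Q(t)\in\mathbb Z_+^7$ jumps from $q$ to $q+e_1$ at rate $\lambda$. It jumps to $q-e_i+e_{i+1}$ (with $e_8=0$) at rate $\mu_i$, provided that $i$ is the highest nonempty class at its station. This policy differs in one respect from first-buffer-first-served, which is stable whenever all loads are below one [7]: new jobs have the lowest priority at their station instead of the highest.

The empty state can be reached from every state. Recurrence and transience refer to its communicating class. The following condition is assumed throughout.

CONDITION E.

(i) $m_1\le m_2$.

(ii) $m_1+m_5<m_4$ and $(m_2+m_3)(m_4-m_5)<m_1m_4$.

(iii) $m_2+m_3+m_4+m_5+m_6<m_7$.

(iv) $\lambda(m_1+m_5+m_7)<1$.

By (iii) and (iv), all three stations have load below one. Put
$$\varphi=\mu_1(1-m_5/m_4).$$
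This is the rate at which class 1 can be served while class 4 works continuously and class 7 is empty. Condition E gives $\mu_4<\mu_5$ and

$$\lambda<\mu_7<\mu_4<\varphi<\frac1{m_2+m_3}<\mu_2\le\mu_1. \tag{1.2}$$

1.2. *The main results.* The *saturated network* is the chain $(Q_2,\dots,Q_7)$ obtained by giving class 1 infinitely many jobs. For this chain define

$$\mathcal A=\{Q_2(t)>0\text{ for all large }t\},\qquad \mathcal B=\{Q_4(t)>0\text{ for all large }t\}.$$

These events are disjoint, because class 4 receives no jobs while class 2 is nonempty. Let $p$ be the probability of $\mathcal A$ when the saturated network starts empty. It does not depend on $\lambda$. Define

$$a=\frac{\rho_7}{(1-\rho_2)(1-\rho_4)},\qquad b=\frac{\rho_7}{1-\rho_4},$$

and, in the notation of [19],

$$\mathsf k(s)=pa^s+(1-p)b^s,\qquad s_0=\inf\{s>0:\mathsf k(s)>1\},$$

with $\inf\varnothing=\infty$.

Let $\tau$ be the first time at which the network is empty. When no initial state is indicated, the network starts with a single job, in class 1. We write $\pi$ for the stationary law, if there is one. The notation $f\asymp g$ means that $f/g$ stays between two positive constants for large arguments.

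THEOREM 1.1. *Let $m_1<m_2$. Then $0<p<1$, and the following hold.*

(i) *If $\mathsf k'(0)>0$, the network is transient.*

(ii) *If $\mathsf k'(0)\le0$ and $\mathsf k(1)\ge1$, it is null recurrent.*

(iii) *If $\mathsf k(1)<1$, it is positive recurrent. If $s_0=\infty$, all polynomial moments of $\tau$ and of $\pi$ are finite.*

(iv) *If $0<s_0<\infty$, then $\mathbb P[\tau>t]\asymp t^{-s_0}$. If $1<s_0<\infty$, then $\pi(|q|>x)\asymp x^{1-s_0}$.*

The function $\mathsf k$ is strictly convex and $\mathsf k(0)=1$. Hence $s_0>0$ exactly when $\mathsf k'(0)<0$, and $s_0>1$ exactly when $\mathsf k(1)<1$. Also, $s_0=\infty$ exactly when $a\le1$. As the arrival rate grows, the network therefore passes through four phases.

COROLLARY 1.1. *Fix service means satisfying Condition E(i)–(iii), with $m_1<m_2$. There are $0<\lambda_1<\lambda_2<\lambda_3<1/(m_1+m_5+m_7)$ with the following properties.*

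(i) *For $\lambda\le\lambda_1$ the network is stable, with all polynomial moments finite.*

(ii) *For $\lambda_1<\lambda<\lambda_2$ it is stable, but (1.1) fails. Moreover, $\pi(|q|>x)\asymp x^{-\alpha}$, where $\alpha=s_0-1$ takes every value in $(0,\infty)$ as $\lambda$ varies, and*
$$\liminf_{\lambda\uparrow\lambda_2}\pi\big(|q|>e^{1/(\lambda_2-\lambda)}\big)>0. \tag{1.3}$$

(iii) *For $\lambda_2\le\lambda\le\lambda_3$ it is null recurrent.*

(iv) *For $\lambda>\lambda_3$ it is transient.*

*Stability with infinite mean queue length holds on a nonempty open set of vectors $(\lambda,m_1,\dots,m_7)$, and so does null recurrence.*

For example, take $(m_1,\dots,m_7)=(2,3,1,7,4,1,17)$. All loads are below one when $\lambda<1/23$, while $\lambda_1=(27-\sqrt{645})/42\approx0.0382$ and $\lambda_3<1/24$.

The boundary case of Condition E(i) answers the third question.

THEOREM 1.2. *Let $m_1=m_2$ and $b<1<a$. Then (1.1) holds, the network is stable, and all polynomial moments of $\pi$ are finite. Nevertheless, for some $C$ and all large $x$,*
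$$\pi(|q|>x)\ge x^{-C\log x}.$$

An example is $(m_1,\dots,m_7)=(2,2,1,7,4,1,17)$ with $\lambda=1/25$, for which $b=17/18$ and $a=425/414$.

REMARK. A network started empty holds more than $2\lambda t$ jobs at time $t$ only with exponentially small probability. Its total variation distance from $\pi$ is therefore at least $ct^{-\alpha}$ in Corollary 1.1(ii), and at least $t^{-C\log t}$ in Theorem 1.2, for large $t$. Neither network is exponentially ergodic.

1.3. *Related problems.* We have no closed formula for $p$, and so none for $\lambda_2$ and $\lambda_3$. The proofs use only that $p$ lies in $(0,1)$, does not depend on $\lambda$, and is continuous in the service means.

We do not determine the exact decay of the tail in Corollary 1.1(i) or in Theorem 1.2. Nor do we treat FIFO networks, networks with two stations, or networks in which all loads are arbitrarily small. Our argument relies on the network returning quickly to a state with only one occupied class, and those cases would need a substitute for this property.

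**2. Proof of Theorem 1.1.** Section 2.1 constructs the process and gives pathwise estimates. Section 2.2 studies the race between classes 2 and 4. In Section 2.3 we show that one cycle multiplies the number of jobs by approximately $a$ or $b$. Sections 2.4–2.6 deduce the theorem, and Section 2.7 proves the corollary.

The positive constants $c,C,K$, and those implied by $O(\cdot)$, may depend on the parameters and on any exponent under consideration. They do not depend on the initial state or on time. They can be chosen locally uniformly in the parameters when $m_1<m_2$. For the estimates involving $s_0$, this uniformity holds on the set where $0<s_0<\infty$.

2.1. *Construction and preliminary estimates.* Let $S_0,\dots,S_7$ be independent Poisson processes with rates $\mu_0=\lambda,\mu_1,\dots,\mu_7$. Let $B_i(t)$ be the time spent serving class $i$ up to time $t$, and put $B_0(t)=t$. With $D_i(t)=S_i(B_i(t))$, the network is given by
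$$Q_i(t)=Q_i(0)+D_{i-1}(t)-D_i(t).$$
The saturated network is constructed in the same way, with $Q_1=\infty$; for its states, $|y|$ counts classes $2,\dots,7$. Paths are right-continuous. Increments are written $D_i(u,v)=D_i(v)-D_i(u)$, and likewise for $B_i$.

For $n\ge1$ let
$$G_n=\{|S_i(u)-\mu_iu|\le(n+u)^{2/3}\text{ for all }u\ge0\text{ and all }i\}.$$
Chernoff's bound at integer times and the monotonicity of $S_i$ give

$$\mathbb P[G_n^c]\le C\exp(-cn^{1/3}). \tag{2.1}$$

On $G_n$, with $h=(n+t)^{2/3}$,

$$|D_i(u,v)-\mu_iB_i(u,v)|\le2h\qquad\text{for }0\le u\le v\le t. \tag{2.2}$$

We often use the following *last-zero argument*. Let $Z\ge0$ be a step function with jumps of size $O(1)$. Suppose that $Z(v)-Z(u)\le\Delta$ for every $[u,v)\subset[w,t)$ on which $Z>0$. Then $Z(t)\le Z(w)+\Delta+O(1)$. To see this, take $v=t$ and let $u$ be the last time at which $Z$ left zero, or $u=w$ if there is no such time.

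Let $W=(m_2+m_3)Q_2+m_3Q_3$ be the expected work at station II.

LEMMA 2.1. *Consider either network on $G_n$. Let $w\le u\le v\le t$ and $h=(n+t)^{2/3}$.*

(i) *Suppose that $Q_2>0$ on $[w,t)$, and put $\Delta=h+\sum_{i=4}^7Q_i(w)$. Then $D_2(u,v)=\mu_2(v-u)+O(h)$ and $D_3(u,v)=0$. If $Q_1>0$ on $[u,v)$, then $D_1(u,v)=\mu_1(v-u)+O(\Delta)$.*

(ii) *Suppose that $Q_4>0$ on $[w,t)$, and put $\Delta=h+Q_5(w)+Q_7(w)$. Then $D_4(u,v)=\mu_4(v-u)+O(h)$, $D_6(u,v)=0$, and*
$$Q_5(v)+Q_7(v)=O(\Delta),\qquad W(v)\le W(u)+O(\Delta).$$
*If $Q_1>0$ on $[u,v)$, then $D_1(u,v)=\varphi(v-u)+O(\Delta)$.*

PROOF. (i) Class 2 is served throughout, and class 3 is not served. Thus no job enters the group of classes $4,\dots,7$, and (2.2) gives $B_5(w,t)+B_7(w,t)=O(\Delta)$. When class 1 is nonempty, it receives all the remaining time of station I.

(ii) Class 4 is served throughout, and class 6 is not served. Thus $Q_7$ does not increase, and $B_7(w,t)=O(\Delta)$. Class 5 is served whenever it is nonempty, and $\mu_4<\mu_5$. The last-zero argument gives $Q_5=O(\Delta)$ on $[w,t]$. Therefore
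$$B_5(u,v)=m_5D_4(u,v)+O(\Delta)=\frac{m_5}{m_4}(v-u)+O(\Delta).$$
It follows that $D_1(u,v)\le\varphi(v-u)+O(\Delta)$, with equality if $Q_1>0$ on $[u,v)$.

Finally, if $W>0$ on $[u,v)$, then station II is busy there. By (2.2) and (1.2),
$$\begin{aligned}W(v)-W(u)&=(m_2+m_3)D_1(u,v)-m_2D_2(u,v)-m_3D_3(u,v)\\&\le\big((m_2+m_3)\varphi-1\big)(v-u)+O(\Delta)\le O(\Delta).\end{aligned}$$
The last-zero argument extends this bound to all $u\le v$. $\square$

2.2. *The choice of the regime.* This section concerns only the saturated network. Let $\zeta$ be the first time $t$ such that $Q_2>0$ on $[t,\infty)$ or $Q_4>0$ on $[t,\infty)$. Thus $\{\zeta<\infty\}=\mathcal A\cup\mathcal B$. Note that $\zeta$ is not a stopping time.

LEMMA 2.2. *Start the saturated network empty.*

(i) *If $m_1<m_2$, then $\mathbb P[\zeta>t]\le Ct^{-c}$. Moreover, $0<p<1$, and $p$ is continuous in $(m_1,\dots,m_7)$.*

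(ii) *If $m_1=m_2$, then $\mathbb P[\mathcal B]=1$.*

PROOF. Let $F$ be the set of states with $Q_2=Q_5=Q_7=0$.

*Step 1.* We show that there is $c_1>0$ such that

$$\mathbb P_y[Q_4>0\text{ on }[1,\infty)]\ge c_1\qquad\text{for all }y\in F. \tag{2.3}$$

Fix $n_0$ with $\mathbb P[G_{n_0}]\ge1/2$. Suppose first that $y\in F$ has at least $M$ jobs in class 4. Work on $G_{n_0}$, and suppose that $Q_4>0$ on $[0,t)$. Lemma 2.1(ii) applies with $\Delta=h$ and gives
$$m_3\big(Q_2(t)+Q_3(t)\big)\le W(t)\le m_3Q_3(0)+O(h).$$
Hence $D_3(t)=D_1(t)+Q_3(0)-Q_2(t)-Q_3(t)\ge\varphi t-O(h)$, and
$$Q_4(t)\ge M+(\varphi-\mu_4)t-C(n_0+t)^{2/3}.$$
Choose $M$ so large that the right side is positive for all $t$. Then class 4 never empties on $G_{n_0}$.

From any state of $F$, three successive service completions in classes $1,2,3$ are possible. They lead back to $F$ and add one job to class 4. The total jump rate is bounded. So, with probability bounded below, the chain begins with $M$ repetitions of this sequence, all before time 1. This proves (2.3).

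*Step 2.* Suppose that $Q_2(u)=0$. From time $u$ until the chain is in $F$, class 1 is not served, class 2 stays empty, and station I works on classes 5 and 7. It can only serve jobs that were in classes $3,\dots,7$ at time $u$. If the initial state has $|y|\le n$, then on $G_n$ there are $O(n+u)$ such jobs. By (2.2), the chain is in $F$ by time $C(n+u)$. Since $\bigcup_nG_n$ has probability one, a zero of $Q_2$ is almost surely followed by a visit to $F$.

If $m_1=m_2$, then $Q_2$, while positive, decreases at rate $\mu_2$ and increases at rate at most $\mu_2$. It therefore hits zero almost surely. By (2.3), $\mathbb P_y[\mathcal B]\ge c_1$ for every state $y$. Lévy's zero–one law gives (ii).

*Step 3.* From now on let $m_1<m_2$. Let $|y|\le n$ with $n\ge n_0$, and work on $G_n$. By Lemma 2.1,
$$Q_2(t)\ge(\mu_1-\mu_2)t-O(n+h)\qquad\text{if }Q_2>0\text{ on }[0,t),$$
$$Q_4(t)\ge(\varphi-\mu_4)t-O(n+h)\qquad\text{if }Q_4>0\text{ on }[0,t).$$
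So there is $K_1$ such that, on $G_n$ and for $i=2,4$,

$$Q_i>0\text{ on }[0,K_1n]\quad\Longrightarrow\quad Q_i>0\text{ on }[0,\infty). \tag{2.4}$$

By (2.4) with $i=2$ and Step 2, on $G_n$ either $\zeta=0$ or $F$ is visited by time $Cn$. One of these two events has probability at least $1/4$. With (2.3) and $c_2=c_1/4$, we obtain

$$\mathbb P_y[\zeta\le K_2n]\ge c_2\qquad\text{for }|y|\le n,\ n\ge n_0. \tag{2.5}$$

*Step 4.* Now start empty, and let $t$ be large. Let $\sigma$ be the first time by which each of classes 2 and 4 has been empty at some moment of $[t,\sigma]$. This is a stopping time, and $\{\sigma<\infty\}=\{\zeta>t\}$.

The number of jobs present up to time $u$ is at most $S_1(u)$. This exceeds $2\mu_1u$ with probability at most $e^{-cu}$. Applying (2.4) to the chain restarted at time $t$, we find $K_3$ such that
$$\mathbb P[K_3t<\sigma<\infty]\le C\exp(-ct^{1/3}).$$
On $\{\sigma\le K_3t\}$, restart the chain at time $\sigma$ and apply (2.5) with $n=2\mu_1K_3t$. For some $K_4>1$ this gives
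$$\mathbb P[\zeta>K_4t]\le(1-c_2)\,\mathbb P[\zeta>t]+C\exp(-ct^{1/3}).$$
Iteration yields $\mathbb P[\zeta>t]\le Ct^{-c}$.

The empty state lies in $F$, so $p\le1-c_1$. After the first jump, and until it returns to zero, $Q_2$ is a random walk with rates $\mu_1$ up and $\mu_2$ down. Hence $p\ge1-\mu_2/\mu_1>0$.

Finally, let $\mathcal A_t=\{Q_2>0\text{ on }[t,t^2]\}$. Then $\mathbb P[\mathcal A\setminus\mathcal A_t]\le\mathbb P[\zeta>t]$, and (2.4) gives $\mathbb P[\mathcal A_t\setminus\mathcal A]\le C\exp(-ct^{1/3})$. So $\mathbb P[\mathcal A_t]\to p$ locally uniformly in the service means. Each $\mathbb P[\mathcal A_t]$ is continuous in them, because it concerns a finite time interval and bounded jump rates. Thus $p$ is continuous. $\square$

2.3. *Cycles and the random fluid model.* Return to the original network, with a nonempty initial state. Define
$$U=\inf\{t\ge0:Q_1(t)=0\},\qquad T=\inf\{t\ge U:Q_2(t)=\dots=Q_7(t)=0\}.$$
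We call $[0,T]$ a *cycle*, and put $H=T+\max_{t\le T}|Q(t)|$.

LEMMA 2.3. *There is $K\ge1$ such that $H\le Kn$ on $G_n$ whenever the initial state satisfies $1\le|y|\le n$. Consequently, for such $y,n$ and every $r>0$,*

$$\mathbb P_y[H>Kn]\le C\exp(-cn^{1/3}),\qquad \mathbb E_yH^r\le C|y|^r. \tag{2.6}$$

PROOF. For each $i$ we have $D_i(t)\le n+D_0(t)$. So on $G_n$,

$$B_i(t)\le m_i(n+\lambda t)+O\big((n+t)^{2/3}\big). \tag{2.7}$$

Before time $U$, station I is always busy. Summing (2.7) over $i=1,5,7$ and using Condition E(iv) gives $U\le Cn$.

If any of classes $2,\dots,6$ is nonempty, at least one of them is being served. Indeed, they are the only classes at stations II and III, and class 5 has top priority at station I. Since $\rho_2+\dots+\rho_6<1$, (2.7) shows that these five classes are simultaneously empty at some time in $[U,Cn]$.

From that time on, class 1 is blocked until class 7 is empty. So classes $2,\dots,6$ stay empty, and the cycle ends when class 7 empties. Using (2.7) for $i=7$, we get $T\le Cn$. Finally, $|Q(t)|\le n+D_0(t)$, and (2.6) follows from (2.1). $\square$

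At the end of a cycle all jobs are in class 1. We write $\mathbb P_x$ for the law of the network started from $xe_1$. Let $X_0=x$, let $X_k$ be the number of jobs at the end of the $k$th cycle, and let $T_k$ be the length of that cycle. By the strong Markov property, $(X_k)$ is a Markov chain. The network can become empty only at the end of a cycle, so
$$\tau=T_1+\dots+T_\nu,\qquad \nu=\min\{k:X_k=0\}.$$

For all $x\ge1$ and $x'\ge0$ we have $\mathbb P_x[X_1=x']>0$. It suffices that exactly $x'$ arrivals occur, all while the last original job is alone in class 7 and classes $2,\dots,6$ are empty. If we let the chain move from 0 to 1, it is therefore irreducible.

LEMMA 2.4. *Start from $xe_1$ with $x$ large, put $h=x^{2/3}$, and suppose that $G_x$ occurs.*

(A) *If $Q_2>0$ on $[h,U]$, then $X_1=ax+O(h)$.*

(B) *If $Q_4>0$ on $[h,U]$, then $X_1=bx+O(h)$.*

*In both cases, $|Q(t)|\ge\min(x,X_1)-O(h)$ throughout the cycle.*

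PROOF. All times considered below are at most $T\le Kx$, so the errors in (2.2) are $O(h)$. We write $\approx$ for equality up to $O(h)$. Since $D_1(U)\ge x$, we have $U\ge cx>h$. At time $h$, classes $2,\dots,7$ hold $O(h)$ jobs.

*A transfer step.* The following argument is used twice. Let $(i,j)$ be $(2,3)$ or $(4,6)$. Suppose that at a time $t_i\in[U,T]$ we have $Q_j\ge x/2$, while all other classes are $\approx0$. Let $t_j$ be the next zero of $Q_j$, so that $t_j-t_i\ge cx$.

For $t\in[t_i,t_j]$, the station of classes $i$ and $j$ is busy on $[t_i,t)$, and $D_i(t_i,t)\le\lambda(t-t_i)+O(h)$. Hence $B_j(t_i,t)\ge(1-\rho_i)(t-t_i)-O(h)$, and
$$Q_{j+1}(t)\ge\big(\mu_j(1-\rho_i)-\mu_{j+1}\big)(t-t_i)-O(h).$$
The coefficient of $t-t_i$ is positive, since $\lambda m_i+\mu_{j+1}m_j<\mu_{j+1}(m_i+m_j)<1$ by (1.2) and Condition E(iii). So there is a time $w_{j+1}\ge t_i$ with $w_{j+1}\approx t_i$ such that

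$$Q_{j+1}>0\text{ on }[w_{j+1},t_j],\qquad Q_{j+1}(t_j)\ge cx. \tag{2.8}$$

At time $w_{j+1}$, all classes other than $j$ are still $\approx0$.

*The busy period of class 2.* In case (A), let $t_2>U$ be the first zero of $Q_2$ after time $h$. Apply Lemma 2.1(i) on $[h,t_2]$. Since $Q_1(U)=0$ and $\mu_1>\lambda$, the last-zero argument gives $Q_1(t_2)\approx0$. Hence
$$\mu_2t_2\approx D_2(t_2)\approx x+\lambda t_2 .$$
Class 3 has not been served since time $h$. So $Q_3(t_2)\approx x/(1-\rho_2)$, and all other classes are $\approx0$. The transfer step provides times $w_4$ and $t_3$. A class 3 service ends at $t_3$, so class 2 is empty then, and $W(t_3)=0$. Put $z=x/(1-\rho_2)$.

In case (B), put $w_4=h$ and $z=x$.

*The busy period of class 4.* In both cases $|Q(w_4)|\approx z$, and classes $4,\dots,7$ are $\approx0$ at time $w_4$. Let $t_4$ be the first zero of $Q_4$ after $w_4$. Then $t_4>U$.

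Each of $Q_1$ and $W$ is $\approx0$ at some time in $[w_4,t_4]$. In case (A) these times are $w_4$ and $t_3$, respectively. In case (B) they are $U$ and $w_4$. Apply Lemma 2.1(ii) on $[w_4,t_4]$, and use $\varphi>\lambda$ with the last-zero argument for $Q_1$. We find that all classes except class 6 are $\approx0$ at time $t_4$. Moreover, $N=Q_6(t_4)$ satisfies
$$N\approx\mu_4(t_4-w_4),\qquad N\approx z+\lambda(t_4-w_4).$$
Thus $N\approx z/(1-\rho_4)$.

*The busy period of class 7.* Apply the transfer step at $t_4$ to obtain $w_7$ and $t_6$. From time $w_7$, class 1 is blocked for as long as $Q_7>0$. At time $t_6$, classes $2,\dots,6$ therefore hold $O(h)$ jobs, whereas $Q_7\ge cx$ by (2.8). One of classes $2,\dots,6$ is served whenever any of them is nonempty. So they are all empty after a further time $O(h)$, well before class 7 is.

Hence $T$ is the first zero of $Q_7$ after $w_7$, and $T-w_7\approx m_7N$. It follows that
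$$X_1\approx\lambda(T-w_7)\approx\frac{\rho_7z}{1-\rho_4},$$
which proves (A) and (B).

Before time $w_7$ only $O(h)$ jobs leave the network. On $[w_7,T]$ we have $|Q(t)|\approx N-(\mu_7-\lambda)(t-w_7)$. This gives the last assertion. $\square$

Now let $m_1<m_2$. Run the saturated network from the empty state, using the same processes $S_1,\dots,S_7$. The two networks agree in classes $2,\dots,7$ up to and including time $U$. Put $\xi=a$ on $\mathcal A$ and $\xi=b$ on $\mathcal B$, so that $\mathbb E\xi^s=\mathsf k(s)$.

Lemma 2.4 applies on $G_x\cap\{\zeta\le x^{2/3}\}$. By (2.1) and Lemma 2.2, there is $\delta\in(0,1/3)$ such that

$$\mathbb P_x\big[|X_1-\xi x|>Cx^{2/3}\big]\le Cx^{-2\delta}. \tag{2.9}$$

Thus the random fluid model is the recursion $x\mapsto\xi x$.

Let $V_s(x)=(1+x)^s$. For each $s\ge-\delta$,

$$\mathbb E_xV_s(X_1)=V_s(x)\big(\mathsf k(s)+O(x^{-\delta})\big). \tag{2.10}$$

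Indeed, off the exceptional event in (2.9) we have $V_s(X_1)=\xi^sV_s(x)(1+O(x^{-1/3}))$. The exceptional event contributes $O(x^{s-\delta})$. For $s>0$ this follows from (2.6) and the Cauchy–Schwarz inequality. For $-\delta\le s\le0$ it follows from $V_s\le1$.

2.4. *Transience.* We recall two standard criteria [9, Theorems 2.2.1 and 2.2.2]. Suppose that an irreducible chain on $\mathbb Z_+$ and a positive function $V$ satisfy $\mathbb E_xV(X_1)\le V(x)$ for all large $x$. If $V(x)\to\infty$, the chain is recurrent. If $V(x)\to0$, it is transient.

If $\mathsf k'(0)>0$, choose $s\in(-\delta,0)$ with $\mathsf k(s)<1$. By (2.10), the second criterion applies to $V_s$. So $\nu=\infty$ with positive probability, and then the network never empties. This proves part (i).

2.5. *Recurrence and upper bounds.* The next lemma does not require $m_1<m_2$.

LEMMA 2.5. *Suppose that $s>0$ and $\limsup_{x\to\infty}\mathbb E_xV_s(X_1)/V_s(x)<1$. Then for some $\theta<1$,*

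$$\mathbb E_x[X_k^s;\,k<\nu]\le C\theta^kx^s\qquad\text{for all }x\ge1,\ k\ge0. \tag{2.11}$$

*In particular, $\mathbb E_x\nu<\infty$. If $s\ge1$, then $\mathbb E_x\tau^s\le Cx^s$, the network is stable, and $\pi$ has a finite moment of order $s-1$.*

PROOF. Choose $\theta_1<1$ and $x_*$ such that $\mathbb E_xV_s(X_1)\le\theta_1V_s(x)$ for $x>x_*$. Put $\Phi(0)=0$ and $\Phi(x)=V_s(x)+L$ for $x\ge1$.

For $1\le x\le x_*$ we have $\mathbb P_x[X_1=0]\ge c$. If $L$ is large, this gives
$$\mathbb E_x\Phi(X_1)\le C+(1-c)L\le(1-c/2)\Phi(x).$$
For $x>x_*$,
$$\mathbb E_x\Phi(X_1)\le\theta_1V_s(x)+L\le\frac{\theta_1+L}{1+L}\,\Phi(x).$$
Iteration proves (2.11).

Let $s\ge1$. By (2.6) and (2.11), $\mathbb E_x[T_{k+1}^s;k<\nu]\le C\theta^kx^s$. Minkowski's inequality then gives the bound on $\tau$. The integral of $|Q|^{s-1}$ over a cycle is at most $H^s$, so the same two estimates give $\mathbb E\int_0^\tau|Q(t)|^{s-1}dt<\infty$. The claim about $\pi$ follows by regeneration at the empty state. $\square$

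By (2.10), the lemma applies whenever $\mathsf k(s)<1$. This proves part (iii), and also recurrence when $\mathsf k'(0)<0$.

Suppose that $\mathsf k'(0)=\mathbb E\log\xi=0$, and take $V(x)=\sqrt{\log(2+x)}$. Taylor's formula and (2.9) give
$$\mathbb E_xV(X_1)-V(x)=-\frac{\mathbb E(\log\xi)^2}{8V(x)^3}+O\big(V(x)^{-5}\big)+O\big(x^{-\delta}V(x)\big).$$
The last term accounts for the exceptional event, by the Cauchy–Schwarz inequality and (2.6). The right side is negative for large $x$, so the network is recurrent in this case too.

Now let $0<s_0<\infty$. Then $\mathsf k(s_0)=1$ and $\mathsf k<1$ on $(0,s_0)$. Put $\eta=\frac12\min(\delta,s_0)$ and
$$V^\pm=V_{s_0}\pm V_{s_0-\eta}.$$
Both functions are nonnegative and strictly increasing. Since $\eta<\delta$, (2.10) shows that for some $x_*$

$$\mathbb E_xV^+(X_1)\le V^+(x),\qquad \mathbb E_xV^-(X_1)\ge V^-(x)\qquad\text{for }x>x_*. \tag{2.12}$$

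Let $\nu_R=\min\{k:X_k\ge R\}$. The drift of $V^+$ is bounded above on the whole state space. So $\mathbb EV^+(X_{\nu\wedge\nu_R})\le V^+(1)+C\,\mathbb E\nu$, and therefore

$$\mathbb P[\nu_R<\nu]\le CR^{-s_0}. \tag{2.13}$$

Let $\Theta_j$ be the total length of the cycles before $\tau$ that start with a number of jobs in $[2^j,2^{j+1})$. Fix $r\ge1$. For $x$ in this interval, Minkowski's inequality, (2.6) and (2.11) with $s=s_0/2$ give
$$(\mathbb E_x\Theta_j^r)^{1/r}\le C2^j\sum_{k\ge0}\mathbb P_x[X_k\ge2^j,\,k<\nu]^{1/r}\le C2^j.$$
By (2.13) and the strong Markov property at the first visit to the interval,

$$\mathbb E\Theta_j^r\le C2^{j(r-s_0)}. \tag{2.14}$$

Take $r>\max(1,s_0)$. By (2.13), (2.14) and Minkowski's inequality,

$$\mathbb P[\tau>t]\le\mathbb P[\nu_t<\nu]+t^{-r}\,\mathbb E\Big(\sum_{2^j\le t}\Theta_j\Big)^r\le Ct^{-s_0}. \tag{2.15}$$

Let $Z_R$ be the time before $\tau$ during which $|Q|>R$. Whenever the network is stable,

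$$\pi(|q|>R)=\frac{\mathbb EZ_R}{\lambda^{-1}+\mathbb E\tau}. \tag{2.16}$$

If $s_0>1$, separate the cycles that start with more than $R/K$ jobs from the others. By (2.14) with $r=1$, and by (2.6),
$$\mathbb EZ_R\le\sum_{2^{j+1}>R/K}\mathbb E\Theta_j+\mathbb E\nu\,\sup_{1\le x\le R/K}\mathbb E_x[H;H>R]\le CR^{1-s_0}.$$
This proves both upper bounds in part (iv).

2.6. *Lower bounds and null recurrence.* Let $0<s_0<\infty$. Start the chain at a fixed $x>x_*$, and let $\kappa$ be its first exit time from $(x_*,R)$. Since $\kappa\le\nu$, (2.6) gives
$$\mathbb E_x[V^-(X_\kappa);X_\kappa>KR]\le\mathbb E_x\nu\,\sup_{1\le x'\le R}\mathbb E_{x'}[V^-(X_1);X_1>KR],$$
and the right side tends to zero as $R\to\infty$.

By (2.12), $V^-(X_{k\wedge\kappa})$ is a submartingale. It is dominated by the integrable variable $V^-(R)+V^-(X_\kappa)$. Hence
$$V^-(x)\le\mathbb E_xV^-(X_\kappa)\le V^-(x_*)+CR^{s_0}\,\mathbb P_x[X_\kappa\ge R]+o(1).$$
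We have $V^-(x)>V^-(x_*)$, and $x$ can be reached from 1 in one step. So for large $R$,

$$\mathbb P[\nu_R<\nu]\ge cR^{-s_0}. \tag{2.17}$$

The expected number of departures from the network in time $t$ is at most $\mu_7t$. If the network holds at least $4\mu_7t$ jobs, then with probability at least $1/2$ it keeps more than $2\mu_7t$ jobs for a further time $t$. Therefore, for all parameters satisfying Condition E,

$$\mathbb P[Z_R\ge t]\ge\tfrac12\,\mathbb P[\nu_{4\mu_7t}<\nu]\qquad\text{for }t\ge m_7R/2. \tag{2.18}$$

Since $\tau\ge Z_R$, (2.16)–(2.18) give both lower bounds in part (iv). In particular, $\mathbb E\tau=\infty$ when $0<s_0\le1$.

To complete part (ii), it remains to show that $\mathbb E\tau=\infty$ when $\mathsf k'(0)=0$. In that case $\mathsf k(1)>1$. By (2.10), there is $x_*$ such that $\mathbb E_xX_1\ge x$ for $x>x_*$. A cycle started from $xe_1$ contains at least $x$ departures, so $\mathbb E_xT\ge m_7x$.

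If $\mathbb E\tau$ were finite, then $\mathbb E_x\tau$ would be finite for every $x$, and so would $\sum_k\mathbb E_x[X_k;k<\nu]$. Take $x>x_*$ and stop the submartingale $X_k$ on entering $[0,x_*]$. This gives
$$x\le x_*+\mathbb E_x[X_k;k<\nu].$$
Letting $k\to\infty$ yields a contradiction. Theorem 1.1 is proved. $\square$

2.7. *Proof of Corollary 1.1.* The four quantities
$$a>pa+(1-p)b>a^pb^{1-p}>b$$
are continuous and strictly increasing in $\lambda$, and tend to zero with $\lambda$. We have $b=1$ at $\lambda=1/(m_4+m_7)$. This value is below $1/(m_1+m_5+m_7)$ by Condition E(ii). So the first three quantities equal 1 at points $\lambda_1<\lambda_2<\lambda_3<1/(m_4+m_7)$, and Theorem 1.1 gives the four phases.

For each $s>0$, the value $\mathsf k(s)$ is below 1 at $\lambda_1$ and above 1 at $\lambda_3$. Hence $s_0$ takes every positive value on $(\lambda_1,\lambda_3)$. By continuity of $p$, the conditions $1<s_0<2$ and $0<s_0<1$ define nonempty open sets of parameters. On the first the stationary mean is infinite, and on the second the network is null recurrent.

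Next let $\lambda>\lambda_1$, so that $a>1$, and fix $k$. As $x\to\infty$, case (A) of Lemma 2.4 applies to each of the first $k$ cycles with probability at least $p^k-o(1)$. On this event $|Q|\ge x/2$ throughout these cycles, and each of them lasts at least $m_7x/2$. Since $k$ is arbitrary, the limit in (1.1) fails for every $t$.

Finally, (2.15) and (2.17) hold with uniform constants for $\lambda$ near $\lambda_2$. For $\lambda<\lambda_2$, integrating (2.15) and (2.18) in $t$ gives
$$\mathbb E\tau\le\frac C{s_0-1},\qquad \mathbb EZ_R\ge\frac{cR^{1-s_0}}{s_0-1}.$$
By (2.16), $\pi(|q|>R)\ge cR^{1-s_0}$ for large $R$, uniformly as $\lambda\uparrow\lambda_2$. The root $s_0$ of $\mathsf k(s)=1$ is simple, so it is smooth in $\lambda$, and $s_0-1\le C(\lambda_2-\lambda)$. Taking $R=e^{1/(\lambda_2-\lambda)}$ proves (1.3). $\square$

**3. Proof of Theorem 1.2.** When $m_1=m_2$, class 4 wins the race with probability tending to one. However, class 2 can still win with polynomially small probability.

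3.1. *Stability of the fluid limits.* By Lemmas 2.2(ii) and 2.4, $X_1/x\to b$ in probability as $x\to\infty$. Together with (2.6), this gives $\mathbb E_xV_s(X_1)/V_s(x)\to b^s<1$ for every $s>0$. By Lemma 2.5, the network is stable, all polynomial moments of $\pi$ are finite, and $\mathbb E_x\tau\le Cx$.

Fix $\theta\in(b,1)$. Then
$$\sup_{1\le x\le n}\mathbb P_x[X_1>\theta n]\to0\qquad\text{as }n\to\infty.$$
For $x\le\theta n/K$ this follows from (2.6), and for larger $x$ from the convergence of $X_1/x$.

Start from any state $y$ with $|y|=n$, and fix $k$. By the last display and (2.6), the following holds with probability tending to one, uniformly in $y$. For each $j\le k$, the $j$th cycle, if it takes place before $\tau$, ends with at most $K\theta^{j-1}n$ jobs. Moreover, these cycles together last at most $Kn+K^2n/(1-\theta)$.

On this event, the remaining time until the network is empty has conditional mean at most $C\theta^kn$. With $t_*=K+K^2/(1-\theta)+1$, Markov's inequality gives
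$$\limsup_{|y|\to\infty}\mathbb P_y[\tau>t_*|y|]\le C\theta^k.$$
Since $k$ is arbitrary, the left side is zero.

For the network started empty, stationarity of $\pi$ shows that the probability of $\{|Q(u)|>R\}$ is at most $\pi(|q|>R)/\pi(0)$, for every $u$. By the strong Markov property at $\tau$, $|Q(tn)|/n\to0$ in probability for each $t\ge t_*$. These variables are bounded by $1+S_0(tn)/n$, so they are uniformly integrable. This proves (1.1).

3.2. *Nonexistence of exponential moments.* Start the saturated network empty. After the first jump, $Q_2$ is a symmetric random walk until it returns to zero. It therefore stays positive on $[x^{2/3},Kx]$ with probability at least $cx^{-1/2}$.

Fix $a'\in(1,a)$. Since $U\le Kx$ on $G_x$, (2.1) and case (A) of Lemma 2.4 give
$$\mathbb P_x[X_1\ge a'x]\ge cx^{-1/2}\qquad\text{for all large }x.$$
From a fixed large state, $O(\log R)$ such steps take the chain to level $R$ or above. Each of them has probability at least $cR^{-1/2}$. Hence, for large $R$,
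$$\mathbb P[\nu_R<\nu]\ge\exp\big(-C(\log R)^2\big).$$
Combining this with (2.16) and (2.18) gives $\pi(|q|>R)\ge R^{-C\log R}$ for large $R$. $\square$
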